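\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Multiscaling spectra of stationary stock returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The powers $|r_t|^\gamma$ of stock returns appear to have power law
correlations whose exponent $\alpha(\gamma)$ varies with $\gamma$. We
determine which functions $\alpha(\gamma)$ a stationary process can have
at large lags, given a one-day distribution with finite positive
moments. They are Green potentials of a half-plane whose position is
fixed by the probability of small returns. Under a mild condition on the
density, we construct a model that attains every such function and has
exactly the prescribed distribution, for example a Gaussian with
log-normal variance. If instead the returns are a log-normal volatility
times independent noise, then $\alpha(\gamma)$ is constant outside a set
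of zero capacity, whatever the dynamics. In that case the apparent
multiscaling at time scale $L$ is at most of order $1/\ln\ln L$, and we
find the sharp constant.
\end{abstract}

\maketitle

Scaling laws are among the most demanding tests for a stochastic model of
a market. The daily returns $r_t=\ln(S_{t+1}/S_t)$ of a price $S_t$ are
almost uncorrelated, but their magnitudes have a long
memory~\cite{ding}. Pasquini and Serva~\cite{pasquini} found that the
exponent of this memory changes with the power to which the magnitudes
are raised. For a strictly stationary positive sequence $X_t$, usually
$X_t=|r_t|$, put
\begin{equation}
F_L(z)=\frac1L\sum_{t=1}^L X_t^z-\langle X^z\rangle ,\qquad
V_L(\gamma)=\langle F_L(\gamma)^2\rangle ,
\end{equation}
and define, for $\gamma>0$,
\begin{equation}
\alpha_L(\gamma)=-\frac{\ln\max\{V_L(\gamma),1/L\}}{\ln L},\qquad
\alpha(\gamma)=\liminf_{L\to\infty}\alpha_L(\gamma).
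\end{equation}
We call $\alpha$ the spectrum. It takes values in $[0,1]$, with $1$
corresponding to short memory, and multiscaling means that it is not
constant. In this paper we ask which spectra are compatible with a given
distribution of daily returns.

We start from the kinematic model of Serva, Fulco, Lyra and
Viswanathan~\cite{serva},
\begin{equation}
r_t=\sigma_t\tilde\omega_t,\qquad
\sigma_{t+1}=e^{a+b\omega_{t+1}}(\overline{\sigma_t})^d ,\qquad 0<d<1,
\label{sv}
\end{equation}
where $\omega_t,\tilde\omega_t$ are independent standard Gaussian noises
and $\overline{\sigma_t}$ is a moving average. These authors fitted the
New York Stock Exchange (NYSE) returns by Clark's law~\cite{clark}, a
Gaussian with log-normal variance, and reported multiscaling in a
simulation of Eq.~(\ref{sv}). Their exponents were $\alpha(2)=0.386$ and
$\alpha(4)=0.556$ for the model, against $0.734$ and $0.979$ for the data.

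Cascade models give a firmer account of the effect. The multifractal
random walk has correlation exponents $\lambda^2\gamma^2$~\cite{mrw}, and
the Markov-switching multifractal has a similar family~\cite{msm}. These
laws hold only below a finite integral scale, and the variance of
$\ln\sigma_t$ diverges when that scale is removed. Rough volatility and
the log S-fBM model~\cite{rough,wu,zarhali} also have a finite
correlation scale. In the opposite direction, Bouchaud, Potters and
Meyer~\cite{bpm} showed in a soluble example that multiscaling of moments
can be a crossover effect. Surgailis and Viano~\cite{surgailis} proved
that all powers inherit the memory of a linear log-volatility. Bai and
Taqqu~\cite{bai} used analyticity to show that, for functions of a
Gaussian process, the exponent generically does not depend on the
transformation. These results concern particular dynamics. To our
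knowledge they leave three questions open: (i) whether multiscaling can
persist at all large lags with a realistic distribution, (ii) which
spectra can then occur, and (iii) whether any dynamics with log-normal
volatility can produce it.

Here we answer all three. Let $Q$ be a law on $(0,\infty)$ with all
positive moments finite, and let
\[
\kappa=\sup\{p\ge0:\langle X^{-p}\rangle<\infty\}.
\]
For $\kappa<\infty$ and a positive measure $\mu$ on $[0,\infty)$, define
\begin{equation}
U(\gamma)=\int\ln\left|\frac{\gamma+x+2\kappa}{\gamma-x}\right|\mu(dx).
\label{pot}
\end{equation}
This is the Green potential of $\mu$ in the half-plane $\re z>-\kappa$. A
set is called polar if it has zero logarithmic capacity; such a set has
Hausdorff dimension zero.

\medskip\noindent{\bf Theorem 1.} {\it
(a) Let $X_t$ be any stationary sequence with marginal $Q$. If
$\kappa<\infty$, then $\alpha=U$ outside a polar set, for some $\mu$. If
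$\kappa=\infty$, then $\alpha$ is constant outside a polar set. When
$\alpha$ is continuous there are no exceptional points.

(b) Suppose that $Q$ has a density $q$. If $\kappa<\infty$, suppose also
that for every $\delta>0$ there is $c_\delta>0$ with
\begin{equation}
q(x)\ge c_\delta\,x^{\kappa+\delta-1}\qquad(0<x\le1).
\label{dens}
\end{equation}
Then for every $\mu$ with $U\not\equiv\infty$ there is a stationary mixing
sequence with marginal $Q$ such that
$\alpha_L(\gamma)\to\min\{1,U(\gamma)\}$ for every $\gamma>0$. If
$\kappa=\infty$, every constant in $[0,1]$ is attained in this way.}
\medskip

Under the hypotheses of (b), with $\kappa<\infty$, a continuous function
with values in $[0,1]$ is therefore a spectrum if and only if it has the
form (\ref{pot}). For Clark's law the density of $|r|$ is continuous and
positive on $[0,\infty)$, so $\kappa=1$ and (\ref{dens}) holds. For a
log-normal variable $\kappa=\infty$.

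The model that proves (b) uses switches with geometrically spaced time
scales, an idea taken from Ref.~\cite{msm}. Our switches do not multiply
the volatility. They deform its distribution. Let $s^{(n)}_t=\pm1$,
$n\ge1$, be independent symmetric stationary Markov chains with
$\langle s^{(n)}_0s^{(n)}_t\rangle=\exp(-|t|e^{-n})$. Choose functions
$\psi_n$ with $|\psi_n|\le1$ and $\int\psi_n\,dQ=0$. Given the switches,
draw the $X_t$ independently from
\begin{equation}
\Big[1+\sum_{n\ge1}\frac{s^{(n)}_t\psi_n(x)}{2n^2}\Big]\,Q(dx).
\label{model}
\end{equation}
This is a probability law because $\sum1/(2n^2)<1$, and its average over
the switches is exactly $Q$. The sequence is mixing in the sense of
ergodic theory, being a function of independent mixing processes.
Attaching independent fair signs to $X_t$ gives returns that are
martingale differences.

We next compute the correlations. With $f_n(\gamma)=\int x^\gamma\psi_n\,dQ$,
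for $t\ne0$,
\begin{equation}
c(t)\equiv{\rm Cov}(X_0^\gamma,X_t^\gamma)
=\sum_{n\ge1}\frac{f_n(\gamma)^2}{4n^4}\exp(-|t|e^{-n}).
\label{cov}
\end{equation}
Suppose that
\begin{equation}
-n^{-1}\ln f_n(\gamma)^2\to U(\gamma).
\label{goal}
\end{equation}
The term $n=\lceil\ln t\rceil$ gives $c(t)\ge t^{-U+o(1)}$. The terms with
$n\le(1-\epsilon)\ln t$ add up to $O(e^{-t^\epsilon})$, and the others to
at most $t^{-(1-\epsilon)U+o(1)}$. Hence
$c(t)=t^{-U(\gamma)+o(1)}$, with faster than power decay if
$U(\gamma)=\infty$. Since
$V_L=L^{-1}{\rm Var}(X^\gamma)+2L^{-2}\sum_{t=1}^{L-1}(L-t)c(t)$, we get
$\alpha_L\to\min\{1,U\}$. It remains to choose the $\psi_n$.

For a constant spectrum $\bar\alpha$, take $\psi_n=\pm e^{-\bar\alpha n/2}$
above and below the median of $Q$. A multiscaling example with Clark's
law is almost as simple. Let $a_0\ge a_1>0$. Split the interval
$(0,e^{-a_1n/2})$ into two intervals of equal probability. Put
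$\psi_n=\pm e^{-(a_0-a_1)n/2}$ on the upper and lower one, and zero
elsewhere. Then
\[
f_n(\gamma)\sim q(0)\,\frac{1-2^{-\gamma}}{1+\gamma}\,e^{-(a_0+a_1\gamma)n/2},
\qquad \alpha(\gamma)=\min\{1,a_0+a_1\gamma\}.
\]
The choice $a_0=0.489$, $a_1=0.1225$ gives both NYSE exponents of
Ref.~\cite{serva} as true large-lag exponents.

For a general $\mu$ we use Blaschke products, as in M\"untz
approximation~\cite{borwein}. Fix an integer $N\ge1$. Let $\mu_N$ be the
restriction of $\mu$ to $1/N\le x+\kappa\le N$, which has finite mass
because $U\not\equiv\infty$. With $\zeta(x)=(x+\kappa)e^{i/N}$, put
\[
U_N(\gamma)=\int\ln\left|
\frac{\gamma+\kappa+\zeta(x)}{\gamma+\kappa-\zeta(x)}\right|\mu_N(dx).
\]
The integrand is positive and continuous and increases with $N$, so
$U_N\uparrow U$. For each $n$ choose $O(n)$ points $x_j$ in the support
of $\mu_N$ such that $(4/n)\sum_j\delta_{x_j}\to\mu_N$ weakly. Write
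$\zeta_j=\zeta(x_j)$ and define
\[
H(z)=\frac{z}{(z+\kappa+1)^3}\prod_j
\frac{(z+\kappa-\zeta_j)(z+\kappa-\bar\zeta_j)}
{(z+\kappa+\zeta_j)(z+\kappa+\bar\zeta_j)} .
\]
Then $-n^{-1}\ln H(\gamma)^2\to U_N(\gamma)$ uniformly on $[1/N,N]$.

For small $\delta>0$, $H$ has no poles in $\re z\ge-\kappa-\delta$. On the
line $\re z=-\kappa-\delta$,
\[
\left|\frac{z+\kappa-\bar\zeta_j}{z+\kappa+\zeta_j}\right|
\le\frac{\re\zeta_j+\delta}{\re\zeta_j-\delta},
\]
and the same holds with $\zeta_j$ and $\bar\zeta_j$ exchanged. So
$|H|\le Ce^{C\delta n}/(1+|z|^2)$ there, with $C$ independent of $n$ and
$\delta$. Laplace inversion along this line gives
\[
H(z)=\int_0^\infty e^{-zu}g(u)\,du,\qquad
|g(u)|\le C'e^{C\delta n}e^{-(\kappa+\delta)u},
\]
with $g$ real. Set $\psi_n(e^{-u})=g(u)/[A_ne^{-u}q(e^{-u})]$ for
$u\ge0$, and $\psi_n(x)=0$ for $x>1$. Here $A_n\ge1$ is the least number
that makes $|\psi_n|\le1$. By (\ref{dens}),
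$A_n\le\max\{1,C'e^{C\delta n}/c_\delta\}$ for every small $\delta$, so
$A_n=e^{o(n)}$. Also $\int\psi_n\,dQ=H(0)/A_n=0$ and $f_n=H/A_n$. Thus,
for each fixed $N$, $-n^{-1}\ln f_n^2\to U_N$ uniformly on $[1/N,N]$.
Letting $N=N(n)$ tend to infinity slowly enough gives (\ref{goal}) for
every $\gamma>0$. This proves (b).

We now show that no other dynamics can do more. The function
\begin{equation}
h_L(z)=-\frac{\ln\max\{\langle|F_L(z)|^2\rangle,1/L\}}{\ln L}
\label{hL}
\end{equation}
is superharmonic for $\re z>-\kappa/2$, because $F_L$ is analytic there
in mean square and the logarithm of the norm of an analytic function is
subharmonic. It satisfies
\begin{equation}
-\frac{\ln\max\{1,\langle X^{2\re z}\rangle\}}{\ln L}\le h_L(z)\le1,
\label{hbound}
\end{equation}
and $h_L=\alpha_L$ on the positive axis. This use of subharmonicity is
familiar from the growth theory of entire functions~\cite{lelong}. It
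will settle the cases $\kappa=0$ and $\kappa=\infty$.

For $0<\kappa<\infty$ it is not enough, since the variance of $X^z$ may
diverge for $\re z<-\kappa/2$, while we need the whole half-plane
$\re z>-\kappa$. The missing factor of two comes from the fact that the
empirical distribution of the $X_t$ is a probability measure. We write
$\|\cdot\|$ for the root mean square.

\medskip\noindent{\bf Lemma.} {\it
Let $k>0$, $0<\eta<1$, and let $K\subset(0,\infty)$ be a compact
interval. Let $\nu$ be a random probability measure on $[0,\infty)$ whose
mean $\bar\nu$ has $A=\int e^{ku}d\bar\nu<\infty$. Put
$F(\gamma)=\int e^{-\gamma u}d(\nu-\bar\nu)$ and
$w(\gamma)=\max\{\|F(\gamma)\|,\eta\}$. Then there is a function $W$ on
$\re z>-k$, with $\eta\le W\le1$ and $\ln W$ subharmonic, such that
\[
W\le w\le CA\,[1+\ln(1/\eta)]^3\,W\quad\hbox{on }K .
\]
The constant $C$ depends only on $k$ and $K$.}
\medskip

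The proof combines weighted Fekete points~\cite{saff} with one-sided
approximation in the manner of Chebyshev and Markov~\cite{karlin}.
Throughout it, $C$ denotes constants depending only on $k$ and $K$.

{\it First we construct $W$.} Let $\beta(z,x)=(z-x)/(z+x+2k)$ for
$x\in K$. Its modulus is less than $1$ for $\re z>-k$, equal to $1$ for
$\re z=-k$, and at most some $\theta<1$ for $z\in K$. Choose the number
$M$ and the nodes $x_1,\dots,x_M\in K$ to maximize
\[
\prod_{i<j}|\beta(x_i,x_j)|\Big/\prod_jw(x_j).
\]
This ratio is at most $\theta^{M(M-1)/2}\eta^{-M}$. The function $w$ is
continuous, and $w<1$ because $\|F\|\le1/2$. Hence the maximum exists and
exceeds $1$, the nodes are distinct, and $1\le M\le C[1+\ln(1/\eta)]$. Put
\[
B(z)=\prod_j\beta(z,x_j),\qquad B_j(z)=\prod_{i\ne j}\beta(z,x_i),\qquad
t_j=\frac{w(x_j)}{|B_j(x_j)|}.
\]
Deleting $x_j$ multiplies the ratio by $t_j$. Adding a node $\gamma\in K$
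multiplies it by $|B(\gamma)|/w(\gamma)$. Exchanging $x_j$ for $\gamma$
multiplies it by $t_j|B_j(\gamma)|/w(\gamma)$. None of these factors can
exceed $1$. Therefore
\[
W=\max\{\eta,|B|,t_1|B_1|,\dots,t_M|B_M|\}
\]
satisfies $\eta\le W\le1$, has a subharmonic logarithm, and obeys
$W\le w$ on $K$, with equality at the nodes. Only the upper bound for $w$
away from the nodes remains.

{\it Second, we bound exponential sums.} Set $x_0=0$. Let ${\cal P}$ be
the space of real sums $p(u)=\sum_{j=0}^Mc_je^{-x_ju}$, with norm
$|p|_k=\sup_{u\ge0}e^{-ku}|p(u)|$. For $\re z<0$,
\[
\tilde p(z)=\int_0^\infty e^{zu}p(u)\,du=\sum_{j=0}^M\frac{c_j}{x_j-z}.
\]
Take $\delta=k/(M+1)$. The rational function
\[
\tilde p(z)\prod_{j=0}^M\frac{z-x_j}{z+x_j+2k+2\delta}
\]
has no poles in $\re z\ge-k-\delta$ and vanishes at infinity. Its modulus
is at most $|p|_k/\delta$ on the boundary line, and hence in the whole
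half-plane. We evaluate it at $z=x_j$ and at $z=-k$. Since
$(1+2\delta/k)^{M+1}\le e^2$, this gives
\begin{equation}
|c_j|\le\frac{CM|p|_k}{|B_j(x_j)|}\quad(j\ge1),\qquad
\Big|\int_0^\infty e^{-ku}p(u)\,du\Big|\le CM|p|_k .
\label{coef}
\end{equation}
Both $\nu$ and $\bar\nu$ have mass one, so $F(0)=0$. Using $t_j\le1$ we
obtain
\begin{equation}
\Big\|\int p\,d(\nu-\bar\nu)\Big\|\le\sum_{j\ge1}|c_j|\,w(x_j)
\le CM^2|p|_k .
\label{func}
\end{equation}

{\it Third, we find a nondecreasing function $\Omega$ on $[0,\infty)$ with}
\begin{equation}
|p|\le|p|_k\,\Omega\quad\hbox{for all }p\in{\cal P},\qquad
\Big\|\int\Omega\,d(\nu+\bar\nu)\Big\|\le CAM^3 .
\label{env}
\end{equation}
We use repeatedly that a nonzero real exponential sum with $l$ exponents
has at most $l-1$ real zeros, counted with multiplicity~\cite{borwein}.
In particular $1$ and the $e^{-(k+x_j)u}$, $0\le j<M$, form a Chebyshev
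system on $[0,\infty]$. Take the error of their best uniform
approximation to $e^{-(k+x_M)u}$ and normalize it. By the alternation
theorem we obtain $T\in\mathbb R+e^{-ku}{\cal P}$ with $|T|\le1$ that
equals $\pm1$ alternately at $M+2$ points. Since $T'$ has at most $M$
zeros, these points are
\[
0=u_0<u_1<\dots<u_M<u_{M+1}=\infty .
\]
Choose the sign so that $T(\infty)=1$. Then $p_0=e^{ku}(1-T)$ belongs to
${\cal P}$, with $0\le p_0\le2e^{ku}$ and $p_0(u_M)=2e^{ku_M}$.

The function $p_0$ vanishes at $u_{M-1},u_{M-3},\dots$, doubly except
possibly at $0$. This makes $M$ zeros in $[0,u_{M-1}]$. By Rolle's
theorem $p_0'$, which has only $M$ exponents, has all its zeros in that
interval. So $p_0$ increases on $[u_{M-1},\infty)$. Define
\[
\Omega=2e^{ku}\ \hbox{ on }[0,u_M],\qquad \Omega=p_0\ \hbox{ on }[u_M,\infty).
\]
This function is nondecreasing.

Let $|p|_k<1$ and $Y=T+e^{-ku}p$. Then $Y$ has the sign of $T$ at each
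$u_j$, so it has a zero in each of the $M+1$ intervals between them, and
no others. Let $v>u_M$ be the last zero. By Rolle's theorem all $M$
possible zeros of $Y'$ precede $v$. Thus $Y$ is negative on $[u_M,v)$ and
then increases to $Y(\infty)=1$. This says that $p\le p_0$ on
$[u_M,\infty)$. Applying it also to $-p$ proves the first part of
(\ref{env}), which is obvious on $[0,u_M]$.

For the second part put
\[
p_1(u)=e^{ku}\int_u^\infty e^{-kv}p_0(v)\,dv .
\]
This belongs to ${\cal P}$, and $|p_1|_k\le CM$ by (\ref{coef}).
Integrating only over $v\ge\max\{u,u_M\}$, where $p_0$ increases, gives
$\Omega\le kp_1$. Since $\nu$ is positive,
\[
0\le\int\Omega\,d(\nu+\bar\nu)\le2k\int p_1\,d\bar\nu
+k\int p_1\,d(\nu-\bar\nu).
\]
The first term is at most $CAM$, and the second has norm at most $CM^3$
by (\ref{func}). As $A\ge1$, this proves (\ref{env}).

{\it Last, we estimate $F(\gamma)$ when $\gamma\in K$ is not a node.} The
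function
\[
R(z)=\frac1{z(z-x_1)B_1(z)}
\]
has simple poles at $x_0,\dots,x_M$ and vanishes at infinity. Hence
$R=\tilde p$ for some $p=\sum c_je^{-x_ju}\in{\cal P}$. Since
$|R(-k+iy)|\le1/(k^2+y^2)$, inversion gives $|p|_k\le1/(2k)$. Consider
\[
\varphi(u)=\int_0^ue^{-\gamma(u-v)}p(v)\,dv
=R(\gamma)e^{-\gamma u}+\sum_{j=0}^M\frac{c_je^{-x_ju}}{\gamma-x_j}.
\]
Because $\Omega$ is nondecreasing, $|\varphi|\le\Omega/(2k\gamma)$.
Integrate $\varphi$ against $\nu-\bar\nu$ and use (\ref{coef}),
(\ref{env}) and $F(0)=0$:
\[
|R(\gamma)|\,\|F(\gamma)\|\le CAM^3+CM\sum_{j\ge1}\frac{t_j}{|\gamma-x_j|}.
\]
Now $1/|R(\gamma)|=\gamma(\gamma+x_1+2k)|B(\gamma)|$ and
$|B(\gamma)|/|\gamma-x_j|\le C|B_j(\gamma)|$. Therefore
$\|F(\gamma)\|\le CAM^3W(\gamma)$, which proves the Lemma.

We apply the Lemma when $0<\kappa<\infty$. Fix $0<k<\kappa$, an interval
$K$ and $\epsilon>0$. Let $\eta=L^{-1/2}$, and let $\nu$ be the empirical
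distribution of $\max\{0,\epsilon\ln L-\ln X_t\}$, $1\le t\le L$. Then
$A\le1+L^{\epsilon k}\langle X^{-k}\rangle$. Since all positive moments
are finite,
\[
\|F_L(\gamma)-L^{\epsilon\gamma}F(\gamma)\|
\le\|X^\gamma{\bf 1}_{X>L^\epsilon}\|=O(1/L)
\]
uniformly on $K$. It follows that $-2\ln W/\ln L$ is superharmonic for
$\re z>-k$, has values in $[0,1]$, and differs from $\alpha_L$ on $K$ by
at most $2\epsilon(k+\max K)+o(1)$. Let $k\uparrow\kappa$,
$K\uparrow(0,\infty)$ and $\epsilon\downarrow0$ slowly with $L$, and call
the resulting functions $h_L$. For $\kappa=0$ or $\infty$ keep the
definition (\ref{hL}). In every case $\alpha=\liminf h_L$ on $(0,\infty)$.
On each compact subset of ${\cal D}=\{\re z>-\kappa\}$, the $h_L$ are
eventually superharmonic, with values in $[-o(1),1]$.

We finish with three standard facts of potential
theory~\cite{ransford,armitage}.

(P1) The lower limit of a locally bounded sequence of superharmonic
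functions is at least its lower semicontinuous regularization $h$. This
$h$ is superharmonic, and the two agree outside a polar set.

(P2) The value of a superharmonic function at a real point is its lower
limit along the real axis, even if a polar set is omitted.

(P3) Let $h\ge0$ be superharmonic in a half-plane and let $J$ be a
relatively closed subset. The balayage $\hat h\ge0$ of $h$ onto $J$ is
superharmonic, is harmonic off $J$, and equals $h$ on $J$ outside a polar
set. It lies below every nonnegative superharmonic function that
majorizes $h$ on $J$.

By (P1), $\alpha$ agrees outside a polar set with a superharmonic
$h:{\cal D}\to[0,1]$. If $\kappa=\infty$, then ${\cal D}$ is the whole
plane, and $h$ is constant by Liouville's theorem for subharmonic
functions. Otherwise take $J=[0,\infty)\cap{\cal D}$ in (P3). By (P2),
$\hat h=h$ on $(0,\infty)$. Moreover
\[
\hat h(z)\le1-\frac2\pi|\arg(z+\kappa)|,
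\]
because the right side is superharmonic and equals $1$ on $J$. A
nonnegative harmonic minorant of $\hat h$ is thus bounded and tends to
zero at every boundary point except possibly $-\kappa$ and $\infty$, so
it vanishes. By the Riesz decomposition theorem $\hat h$ is the Green
potential of a measure on $J$, which is (\ref{pot}). If $\alpha$ is
continuous, (P2) removes the exceptional set. This completes the proof of
Theorem~1.

The last argument also shows that any superharmonic function from
${\cal D}$ to $[0,1]$ has the form (\ref{pot}) on the positive axis. For
example, $\min\{1,c(\gamma+\kappa)^\theta\}$ is attainable for $c>0$ and
$|\theta|\le1$. In the other direction, suppose that $\kappa<\infty$ and
$\alpha\ge\bar\alpha$ on $[\gamma_1,\infty)$. Then $h\ge\bar\alpha$ there
by (P2). The minimum principle in the slit half-plane, together with
$\alpha\ge h$, gives
\begin{equation}
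\alpha(\gamma)\ge\frac{2\bar\alpha}\pi
\arcsin\frac{\gamma+\kappa}{\gamma_1+\kappa}\qquad(0<\gamma<\gamma_1).
\label{arcsin}
\end{equation}
The right side is $\bar\alpha$ times the harmonic measure of the slit, so
the bound is attained. The cascade law $\min\{1,\lambda^2\gamma^2\}$
violates (\ref{arcsin}) at small $\gamma$, and it is not constant. No
stationary process with finite positive moments can extend that law to
all lags.

We next turn to returns $r_t=\sigma_t\tilde\omega_t$, where the Gaussian
noise is independent of the whole volatility sequence. Conditioning on
the volatility gives
\[
V_L^{|r|}(\gamma)=\langle|\tilde\omega|^\gamma\rangle^2\,V_L^{\sigma}(\gamma)
+L^{-1}\langle\sigma^{2\gamma}\rangle\,{\rm Var}(|\tilde\omega|^\gamma).
\]
The exponents $\alpha_L$ of $|r_t|$ and of $\sigma_t$ therefore differ by
$O(1/\ln L)$, and we may apply Theorem~1 to $X_t=\sigma_t$. If $\sigma_t$
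is log-normal, the spectrum is constant outside a polar set. No
assumption on the joint law of the $\sigma_t$ is needed beyond
stationarity.

The same conclusion holds for Eq.~(\ref{sv}) with any nonnegative
averaging weights of sum one, including the power law weights suggested
in Ref.~\cite{serva}. Indeed, for real $p$ with $|p|\ge1$, Jensen's
inequality used twice gives
\[
\langle\sigma_{t+1}^p\rangle\le e^{ap+b^2p^2/2}
\Big(\sup_{t'\le t}\langle\sigma_{t'}^p\rangle\Big)^d .
\]
Starting from a constant history, all these moments stay bounded. By
Fatou's lemma any stationary limit has finite positive moments and
$\kappa=\infty$. The multiscaling seen in that model is thus a
finite-size effect.

The obstruction lies entirely in the lower tail. Mix the log-normal law
with an arbitrarily small proportion of the density $1/[x\ln^2(e/x)]$ on
$(0,1]$. Then $\kappa=0$ and (\ref{dens}) holds. Using (\ref{model}) for
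$\sigma_t$ now gives conditionally Gaussian returns with any spectrum
allowed by (\ref{pot}) for $\kappa=0$.

With an exactly log-normal volatility, the finite-size effect can be
very persistent. For a compact interval $I\subset(0,\infty)$, let $\xi$
be the increasing affine map of $I$ onto $[-1,1]$, and put
\[
\alpha_L(I)=\min_I\alpha_L,\qquad
\Gamma(z)=\ln\big|\xi(z)+\sqrt{\xi(z)^2-1}\big|,
\]
with the branch for which $\Gamma\ge0$.

\medskip\noindent{\bf Theorem 2.} {\it
Let $\ln X_t$ have a Gaussian marginal with mean $m$ and variance
$s^2>0$. For every stationary dynamics and every $\gamma>0$ outside $I$,
\begin{equation}
\alpha_L(\gamma)\ge\alpha_L(I)-\frac{2\alpha_L(I)\Gamma(\gamma)+o(1)}{\ln\ln L}.
\label{rate}
\end{equation}
The term $o(1)$ is uniform in the dynamics and for bounded $\gamma$. For
every $\bar\alpha\in(0,1)$ there is a mixing sequence with this marginal
for which $\alpha_L(I)\to\bar\alpha$ and equality holds in (\ref{rate})
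for every such $\gamma$.}
\medskip

To prove (\ref{rate}), let $\Gamma_L=\frac12\ln(\ln L/\ln\ln L)$. On the
ellipse $\Gamma=\Gamma_L$ we have $|z|^2=O(\ln L/\ln\ln L)$, so
(\ref{hbound}) gives $h_L\ge-C/\ln\ln L$ there. On $I$ we have
$h_L\ge\alpha_L(I)$. Between these two sets $\Gamma$ is harmonic, and the
minimum principle yields
\[
\alpha_L(\gamma)\ge\alpha_L(I)\Big(1-\frac{\Gamma(\gamma)}{\Gamma_L}\Big)
-\frac{C\,\Gamma(\gamma)}{\Gamma_L\ln\ln L},
\]
which implies (\ref{rate}).

For equality we use the model (\ref{model}) again. Let $T_D$ be the
Chebyshev polynomial of degree $D=\lfloor\bar\alpha n/\ln n\rfloor$, and
define a real function $g$ by
\[
\int_{-\infty}^\infty e^{zv}g(v)\,dv=z\,T_D(\xi(z))\,e^{s^2z^2/4}.
\]
The polynomial factor is bounded by $[C(1+|z|)]^{D+1}$. Inversion along
$\re z=2v/s^2$ gives
\[
|g(v)|\le e^{-v^2/s^2}\int_{-\infty}^\infty
[C(1+|v|+|y|)]^{D+1}e^{-s^2y^2/4}\,dy .
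\]
If $\phi$ is the centered Gaussian density of variance $s^2$, it follows
that $|g|/\phi\le C^{D+1}(D+1)^{(D+1)/2}$. The logarithm of this bound is
\[
\frac{\bar\alpha n}2\Big[1-\frac{\ln\ln n}{\ln n}+O\Big(\frac1{\ln n}\Big)\Big].
\]
For large $n$ we may therefore take
$\psi_n(e^{m+v})=e^{-\bar\alpha n/2}g(v)/\phi(v)$, and we set the
remaining $\psi_n$ to zero. Then $\int\psi_n\,dQ=0$ and
\[
f_n(\gamma)=e^{-\bar\alpha n/2}\,\gamma\,T_D(\xi(\gamma))\,
e^{m\gamma+s^2\gamma^2/4}.
\]
On $I$ we have $|T_D|\le1$, so (\ref{cov}) gives $V_L=O(L^{-\bar\alpha})$
uniformly. For every $\gamma$, the term $n=\lceil\ln L\rceil$ gives
$V_L\ge f_n^2/(4en^4)$. Since $|T_D|=1$ at the ends of $I$, we get
$\alpha_L(I)=\bar\alpha+O(\ln\ln L/\ln L)$. Outside $I$ we have
$|T_D|\ge e^{D\Gamma}/2$, and so
\[
\alpha_L(\gamma)\le\bar\alpha-\frac{2\bar\alpha\Gamma(\gamma)+o(1)}{\ln\ln L}.
\]
Together with (\ref{rate}) this proves Theorem~2.

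Some comments on the scope of these results are in order. They are
asymptotic, and we report no simulations or new fits. Over one trading
year $\ln\ln L$ is only about $1.7$, so they do not contradict the
effective exponents measured in Refs.~\cite{pasquini,serva}. In our model
the dependence on $\gamma$ is carried by very small returns, and the
power laws hold up to factors $t^{o(1)}$. The model shows what is
possible and is not offered as a calibrated description of a market. It
fixes the one-day distribution only; normalized sums over many days
become Gaussian, as they must for ergodic martingale differences of
finite variance. Finally, part (a) of Theorem~1 needs all positive
moments, and the classification for power law upper tails remains open.

In conclusion, we have shown that (i) multiscaling of volatility
correlations can persist at all large lags in a stationary model whose
returns follow exactly a Gaussian with log-normal variance, (ii) the
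possible spectra are the potentials (\ref{pot}), which depend on the
distribution only through $\kappa$, and (iii) a log-normal volatility
multiplied by independent noise has only apparent multiscaling, which can
fade as slowly as $1/\ln\ln L$. These constraints apply to every
stationary dynamics with the stated moments, so they can be checked
before any particular equation of motion is chosen.

\end{document}
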